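\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\qn}{{\mathbb Q}_n}
\newcommand{\gr}{\mathbb G}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\cn}{\Omega}
\newcommand{\conn}{\leftrightarrow}

\title{An elementary proof of the $n^{-1}$ expansions for\\
percolation critical values on the $n$-cube and $\Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hofstad and Slade showed that the bond percolation thresholds of
$\{0,1\}^n$ and $\Z^n$ can be expanded to every order in $n^{-1}$, with
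rational coefficients. We give a short proof which uses neither the lace
expansion nor any result derived from it.
\end{abstract}

\section{Main result}
\label{sec-intro}

Let $\gr$ be either the lattice $\Z^n$ or the $n$-cube $\qn=\{0,1\}^n$, with
nearest-neighbour bonds. Addition on $\qn$ is modulo $2$. The degree $\cn$
of $\gr$ is $2n$ in the first case and $n$ in the second. Each bond is occupied
with probability $p$, independently of the others. We write $C(x)$ for the
cluster of the vertex $x$, and $\chi(p)=\Eb_p|C(0)|$ for the susceptibility.
On $\Z^n$, the threshold $p_c(\Z^n)$ for the existence of an infinite cluster
satisfies
\begin{equation}
 p_c(\Z^n)=\sup\{p:\chi(p)<\infty\}
\end{equation}
by \cite{AB87,Mens86}, and $\chi$ increases continuously from $1$ to $\infty$
on $[0,p_c(\Z^n))$ by \cite{AN84}. On $\qn$, it increases continuously from $1$
to $2^n$ on $[0,1]$.

We prove the following theorem of van der Hofstad and Slade \cite{HS05}.

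\begin{theorem}
\label{thm-mr}
There are rational sequences $(a_i(\Z^n))_{i\ge1}$ and $(a_i(\qn))_{i\ge1}$,
not depending on $n$, such that the following hold for every $M\ge1$, as
$n\to\infty$.

\noindent{\rm (i)} With an error constant depending only on $M$,
\begin{equation}
\label{aeZn}
 p_c(\Z^n)=\sum_{i=1}^M a_i(\Z^n)(2n)^{-i}+O((2n)^{-M-1}).
\end{equation}
{\rm (ii)} Let $c,c'>0$. On $\qn$, every $p$ with
$cn^M\le\chi(p)\le c'n^{-2M}2^n$ obeys
\begin{equation}
\label{aeqn}
 p=\sum_{i=1}^M a_i(\qn)n^{-i}+O(n^{-M-1}),
\end{equation}
with an error constant depending only on $M,c,c'$.
\end{theorem}

\noindent{\bf Remark.}
Part (ii) applies, for every $M$, to the critical value of the $n$-cube
defined in \cite{BCHSS1,BCHSS2,BCHSS3} by $\chi(p)=\lambda2^{n/3}$, whatever
the constant $\lambda>0$.

\medskip
The first five terms for $\Z^n$ were computed, without error bounds, by Gaunt
and Ruskin \cite{GR78}. Three terms were proved for $\Z^n$ in \cite{HS95}, and
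for both graphs in \cite{HS06}. The proof to all orders in \cite{HS05} starts
from the lace expansion \cite{HS90,BCHSS2}. It localises the nested
expectations in that expansion, and bounds the resulting errors by diagrammatic
estimates. Van der Hofstad and Nachmias \cite{HN14} obtained an upper bound of
third order for $\qn$ without the lace expansion, and posed the problem of
doing without it to all orders.

The proof below works at a subcritical $p$ where $\chi(p)$ is a power of $\cn$.
There we study the expected number of vertices connected to a finite set $S$.
Inclusion-exclusion expresses these expectations in terms of one another, with
coefficients of order $\cn^{-1}$. One more equation, which determines $p$, comes
from the fact that a spanning tree has one bond fewer than it has vertices.
This is carried out in Section~\ref{sec-poly}.

It then remains to compare this $p$ with the values in the theorem. The two
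bounds on $\chi$ needed for that are known in substance, from
\cite{AN84,HS90} and \cite{BCHSS1,BCHSS2,BCHSS3}, and a reader who accepts
them can stop after Section~\ref{sec-poly}. Since the proof for $\Z^n$ in those
references rests on the lace expansion, we prove both bounds directly in
Section~\ref{sec-chi}. For $\Z^n$, the main point is that a closed polygon has
two sides which are far from orthogonal, and this is unlikely in high
dimensions.

Several ingredients are borrowed. Grouping terms by the coordinate directions
they use, and then iterating, is as in \cite{HS95,HS05}. Inclusion-exclusion
over paths goes back to Essam; see \cite{JR10}, where it is also applied to
minimal spanning forests. Bounding a long connection by a random walk along its
first steps is an idea of \cite{HN17,HN14}, where it gives the triangle
condition on $\qn$. The differential inequalities in Section~\ref{sec-di} are
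due to Aizenman and Newman \cite{AN84}. Section~\ref{sec-super} combines a
variant of an argument of Duminil-Copin and Tassion \cite{DT16} (see also
\cite{Vann25}) with the sprinkling of \cite{AKS82}, as used in \cite{BCHSS3}.
We do not know of an earlier appearance of the recursion in
Proposition~\ref{prop-rec}, or of the use of Lemma~\ref{lem-polygon} to bound
the triangle diagram. For other recent approaches to mean-field behaviour, see
\cite{Blan26,DMPS26}.

\section{Reduction to a recursion}
\label{sec-red}

From now on $n$ is large. Let $p_*=p_c(\Z^n)$ for $\gr=\Z^n$, and for $\gr=\qn$
define $p_*$ by
\begin{equation}
 \chi(p_*)=\exp(n^{2/3}).
\end{equation}
The two bounds on the susceptibility are as follows.

\begin{prop}
\label{prop-sub}
For both graphs, for $n$ larger than an absolute constant, and for
$0\le p<p_*$,
\begin{equation}
\label{sub}
 p_*-p\le\frac{2}{\cn\chi(p)}.
\end{equation}
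In particular, $\cn p_*\le2$.
\end{prop}

\begin{prop}
\label{prop-super}
Let $\gr=\qn$ and $M\ge1$. For $n$ sufficiently large depending on $M$, and for
$n^{-M}\le\epsilon\le1$,
\begin{equation}
\label{super}
 \chi(p_*+2\epsilon n^{-1})\ge\tfrac1{600}\,\epsilon^22^n.
\end{equation}
\end{prop}

To state the recursion, fix $M\ge1$ and define $\bar p$ and $z$ by
\begin{equation}
 \chi(\bar p)=\cn^M,\qquad z=\cn\bar p.
\end{equation}
For large $n$ we have $\bar p<p_*$, so $z\le2$. For a finite non-empty set $S$
of vertices, let
\begin{equation}
 C(S)=\bigcup_{v\in S}C(v),\qquad
 X(S)=\frac{\Eb_{\bar p}|C(S)|}{\chi(\bar p)}.
\end{equation}
Then $0\le X(S)\le|S|$, and $X(\{v\})=1$. We call a vertex, or a finite set of
vertices, \emph{fixed} if it is given in some dimension $d$ and is placed in
dimension $n\ge d$ by appending zero coordinates.

Let $\Acal$ be the ring of sequences, indexed by large $n$, that can be written
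as a polynomial in $\cn^{-1}$, $z$ and finitely many $X(S)$ with $S$ fixed. The
coefficients must be rational and independent of $n$. Every element of $\Acal$
is a bounded sequence.

\begin{prop}
\label{prop-rec}
For every fixed set $S$,
\begin{align}
\label{recX}
 X(S)&\in|S|+\cn^{-1}\Acal+O(\cn^{-M}),\\
\label{recz}
 z&\in1+\cn^{-1}\Acal+O(\cn^{-M}).
\end{align}
\end{prop}

\noindent\emph{Proof of Theorem~\ref{thm-mr} assuming
Propositions~\ref{prop-sub}--\ref{prop-rec}.}
Substituting \eqref{recX}--\eqref{recz} into any $A\in\Acal$ gives
$A=r+\cn^{-1}A'+O(\cn^{-M})$, with $r$ rational and $A'\in\Acal$. We do this
$M$ times, starting from $A=z$, and divide by $\cn$. This produces rational
numbers $a_1,\dots,a_M$ with
\begin{equation}
\label{pbar}
 \bar p=\sum_{i=1}^Ma_i\cn^{-i}+O(\cn^{-M-1}).
\end{equation}
By \eqref{sub}, $0\le p_*-\bar p\le2\cn^{-M-1}$, so \eqref{pbar} also holds for
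$p_*$. Since $p_*$ does not depend on $M$, neither do the $a_i$. This proves
(i).

Let $p$ be as in (ii). Then $p\ge p_*-2c^{-1}n^{-M-1}$, by \eqref{sub}. With
$\epsilon=(1+\sqrt{600c'})n^{-M}$, the right side of \eqref{super} exceeds
$c'n^{-2M}2^n$, and so $p\le p_*+2\epsilon n^{-1}$. Thus $p=p_*+O(n^{-M-1})$,
which proves (ii). \qed

\section{The recursion}
\label{sec-poly}

\subsection{Preliminaries}

We use Russo's formula and the BK inequality (see \cite[Chapter~2]{Grim99}).
Let $\tau(x)=\Pb_p(0\conn x)$. The BK inequality gives the tree-graph bounds of
\cite{AN84},
\begin{equation}
\label{tree}
 \Pb_p(0\conn u,\,0\conn y)\le\sum_w\tau(w)\tau(u-w)\tau(y-w),
 \qquad \Eb_p|C(0)|^2\le\chi(p)^3 .
\end{equation}

Let $D(x)=\cn^{-1}$ if $x$ is a neighbour of $0$, and $D(x)=0$ otherwise. We
write $f^{*k}$ for the $k$-fold convolution of $f$. For $m\ge1$,
\begin{equation}
\label{rw}
 \max_xD^{*k}(x)\le(m/\cn)^m\qquad(k\ge2m).
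\end{equation}
Indeed, the left side is non-increasing in $k$, and for $k=2m$ the maximum is
at $x=0$ by the Cauchy--Schwarz inequality. The steps of a closed $2m$-step
walk can be split into $m$ pairs of mutually inverse steps, so there are at
most $(2m-1)!!\,\cn^m\le m^m\cn^m$ such walks.

In the rest of this section, $p=\bar p$ and $\chi=\cn^M$. We give the bonds
independent labels $U_b$, uniform on $[0,1]$, and declare $b$ occupied when
$U_b\le p$. An occupied bond $b$ is \emph{redundant} if its endpoints are
joined by a path all of whose labels are smaller than $U_b$. Let
$e_1=(1,0,\dots,0)$ and $b_1=\{0,e_1\}$, and let $R$ be the event that $b_1$ is
occupied and redundant.

\subsection{Proof of Proposition~\ref{prop-rec}}

\begin{lemma}
\label{lem-ie}
Let $S$ be a fixed set and $v\notin S$ a fixed vertex. Each of
\begin{equation}
 {\rm (i)}\quad\chi^{-1}\Eb\big[|C(v)|;\,v\conn S\big],
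 \qquad\qquad
 {\rm (ii)}\quad\cn\chi^{-1}\Eb\big[|C(0)|;\,R\big]
\end{equation}
lies in $\cn^{-1}\Acal+O(\cn^{-M})$.
\end{lemma}

\begin{proof}
We treat the two cases together. In (i), let $\Gamma$ be the set of
self-avoiding paths from $v$ to a vertex of $S$, and let $E_\gamma$ be the event
that $\gamma$ is occupied. In (ii), put $v=0$ and $S=\{e_1\}$, omit the
one-step path $b_1$ from $\Gamma$, and let $E_\gamma$ be the event that
$U_b<U_{b_1}\le p$ for all $b\in\gamma$. In both cases we must evaluate
\begin{equation}
 Y=\chi^{-1}\Eb\Big[|C(v)|;\,\bigcup_{\gamma\in\Gamma}E_\gamma\Big].
\end{equation}

\smallskip\noindent\emph{Long paths.}
Let $L=8M+4$, and let $G$ be the event that some path in $\Gamma$ with more than
$L$ bonds is occupied. Sum over the first $L$ steps of such a path. The rest of
the path uses other bonds, so by \eqref{rw},
\begin{equation}
 \Pb(G)\le z^L\sum_{w\in S}(D^{*L}*\tau)(w-v)=O(\chi\cn^{-L/2}).
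\end{equation}
By the Cauchy--Schwarz inequality and \eqref{tree},
\begin{equation}
 \chi^{-1}\Eb\big[|C(v)|;G\big]\le(\chi\,\Pb(G))^{1/2}
 =O(\chi\cn^{-L/4})=O(\cn^{-M-1}).
\end{equation}
Up to this error, we may therefore replace $\Gamma$ by the set $\Gamma_L$ of its
paths with at most $L$ bonds.

\smallskip\noindent\emph{Inclusion-exclusion.}
For a non-empty family $F\subset\Gamma_L$, let $S_F$ be the vertex set and
$m=m(F)\ge1$ the number of bonds of the union of its paths. The event
$\bigcap_{\gamma\in F}E_\gamma$ has probability
\begin{equation}
 w(F)=p^m\ \text{ in (i)},\qquad\qquad
 w(F)=\frac{p^{m+1}}{m+1}\ \text{ in (ii)}.
\end{equation}
On this event, $C(v)=C(S_F)$. The event depends only on bonds with both
endpoints in $S_F$, whereas $C(S_F)$ does not depend on those bonds. Hence, for
any $K\ge1$, the Bonferroni inequalities give
\begin{equation}
\label{bonf}
 \Big|Y-\sum_{k=1}^{K-1}(-1)^{k-1}Y_k\Big|\le Y_K+O(\cn^{-M-1}),
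 \qquad
 Y_k=\sum_{F\subset\Gamma_L:\,|F|=k}w(F)X(S_F).
\end{equation}

\smallskip\noindent\emph{Counting directions.}
Choose $d$ so that $v$ and the points of $S$ vanish in all coordinates beyond
the $d$th, and call the directions $d+1,\dots,n$ \emph{new}. A path in $\Gamma$
that steps in a new direction must do so again in order to end in $S$, and it
does so along a different bond. So a family which uses $j$ new directions has
$m\ge2j$.

Let $\Fcal_{k,j}$ consist of the families of size $k$ whose new directions are
exactly $d+1,\dots,d+j$. For large $n$, this is a finite set which does not
depend on $n$, and it is empty for $j>kL$. By symmetry under permutations of the
new directions,
\begin{equation}
\label{Yk}
 Y_k=\sum_{j=0}^{kL}\ \sum_{F\in\Fcal_{k,j}}\binom{n-d}{j}w(F)X(S_F).
\end{equation}
Each $S_F$ here is a fixed set. Since $p=z/\cn$ and $n$ is $\cn$ or $\cn/2$,
\begin{equation}
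\label{order}
 \binom{n-d}{j}p^m\in\cn^{-(m-j)}\Acal,\qquad m-j\ge m/2>0.
\end{equation}
Thus $Y_k\in\cn^{-1}\Acal$ in (i), and $\cn Y_k\in\cn^{-1}\Acal$ in (ii).

Finally, take $K=4^{M+1}$. Distinct self-avoiding paths from $v$ have distinct
bond sets, so a family of size $K$ has $2^m\ge K$, that is, $m\ge2M+2$. By
\eqref{Yk}--\eqref{order}, $Y_K=O(\cn^{-M-1})$. The lemma now follows from
\eqref{bonf}.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{prop-rec}.}
The cluster $C(v)$ is contained in $C(S)$ if $v\conn S$, and is disjoint from
$C(S)$ otherwise. Therefore
\begin{equation}
\label{add}
 X(S\cup\{v\})=X(S)+1-\chi^{-1}\Eb\big[|C(v)|;\,v\conn S\big],
\end{equation}
and \eqref{recX} follows from Lemma~\ref{lem-ie}(i) by induction on $|S|$.

Let $\Tcal$ be the set of occupied bonds that are not redundant. Almost surely
the clusters are finite and the labels are distinct, and then $\Tcal$ forms a
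spanning tree of each cluster: it is the output of Kruskal's algorithm. Summing
the degrees in the tree that spans $C(0)$ gives
\begin{equation}
 2(|C(0)|-1)=\sum_u\sum_{y:\,D(y)>0}I\big[0\conn u,\ \{u,u+y\}\in\Tcal\big].
\end{equation}
Take expectations, translate the term indexed by $u$ by $-u$, and use the
symmetry between the $\cn$ choices of $y$. The result is
\begin{equation}
 2(\chi-1)=\cn\,\Eb\big[|C(0)|;\,b_1\in\Tcal\big]
 =\cn\Big(p\chi X(b_1)-\Eb\big[|C(0)|;R\big]\Big),
\end{equation}
where $X(b_1)=X(\{0,e_1\})$. Equivalently,
\begin{equation}
\label{euler}
 zX(b_1)=2-2\cn^{-M}+\cn\chi^{-1}\Eb\big[|C(0)|;R\big].
\end{equation}
By \eqref{recX}, the left side is in $2z+\cn^{-1}\Acal+O(\cn^{-M})$. By
Lemma~\ref{lem-ie}(ii), the right side is in $2+\cn^{-1}\Acal+O(\cn^{-M})$.
This proves \eqref{recz}. \qed

\subsection{The first four coefficients}

The following computation illustrates the recursion, and is not needed for
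Theorem~\ref{thm-mr}. Take $M=4$ and $t=\cn^{-1}$.

A path from $0$ to $e_1$ must use direction $1$, so with $d=1$ every family has
$m\ge2j+1$. The families with $m-j\le3$ are therefore: the bond $b_1$; a
three-step path, alone or together with $b_1$; and a five-step path with two new
directions. There are $\cn-\kappa$ three-step paths, with $\kappa=1$ for $\qn$
and $\kappa=2$ for $\Z^n$. Of the $30$ orderings of the directions
$1,\alpha,\alpha,\beta,\beta$, twelve have no immediate reversal, and four of
these close a square. The remaining eight give $4\cn^2+O(\cn)$ five-step paths,
on either graph.

For a square $\square$, \eqref{add} gives $X(\square)=4-8t+O(t^2)$. This is
because only single bonds have $m-j=1$, and each side contributes
$-2t+O(t^2)$. With $\sigma=(\cn-\kappa)p^3X(\square)$, equations \eqref{add}
and \eqref{euler} now read
\begin{align}
 (1+p)X(b_1)&=2-(1-p)\sigma-24t^3+O(t^4),\\
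 2/z&=X(b_1)-\tfrac14\sigma-4t^3+O(t^4).
\end{align}
These give first $z=1+t+O(t^2)$, and hence
$\sigma=4t^2+4(1-\kappa)t^3+O(t^4)$. Eliminating $X(b_1)$, and using $p/z=t$,
we get $1/z=1-t-\frac52t^2-(15-\frac52\kappa)t^3+O(t^4)$. Thus
\begin{equation}
 a_1=a_2=1,\qquad a_3=\tfrac72,\qquad a_4(\Z^n)=16,\qquad
 a_4(\qn)=\tfrac{37}{2}.
\end{equation}
The values for $\Z^n$ agree with \cite{GR78}. The two values of $a_4$ differ, as
predicted in \cite{HS05,HS06}; the guess in \cite{HN14} was $a_4(\qn)=16$.

\section{Proof of the susceptibility estimates}
\label{sec-chi}

In this section $p$ varies, and a prime denotes $d/dp$.

\subsection{Differential inequalities}
\label{sec-di}

Let $\nabla(p)=\tau^{*3}(e_1)$. For $p<p_*$, the inequalities of \cite{AN84}
are
\begin{equation}
\label{di}
 \tau'\le\cn\,\tau*D*\tau,\qquad\qquad\chi'\ge\cn\chi^2(1-\nabla).
\end{equation}
We recall their proof. By Russo's formula, $\tau'(x)$ is the sum over directed
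bonds $(u,v)$ of the probability that, with $\{u,v\}$ made vacant, $0\conn u$
and $v\conn x$ occur but $0\conn x$ does not. By the BK inequality this
probability is at most $\tau(u)\tau(x-v)$, which gives the first bound. (On
$\Z^n$, the integrated form of Russo's formula follows from the formula for
boxes by dominated convergence. So $p\mapsto\tau$ is locally Lipschitz in
$\ell^1$ on $[0,p_*)$, and inequalities for derivatives are understood to hold
almost everywhere.)

For the second bound, the same probability is at least the probability that
$u\in C(0)$ and that an occupied path avoiding $C(0)$ joins $v$ to $x$. Given
$C(0)=A$, the BK inequality shows that such a path exists with probability at
least $\tau(x-v)-\sum_{y\in A}\tau(y-v)\tau(x-y)$. Hence
\begin{equation}
 \chi'\ge\cn\chi^2-\chi\sum_{(u,v)}\sum_y\Pb_p(0\conn u,\,0\conn y)\,\tau(y-v).
\end{equation}
By \eqref{tree}, the double sum is at most $\cn\chi\nabla$.

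\subsection{Proof of Proposition~\ref{prop-sub}}

Let $T_k=\tau^{*k}(0)$. Since $\tau(x)=\tau(-x)$, we have
$T_{2k}=\sum_x\tau^{*k}(x)^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\label{cs}
 \max_x\tau^{*(i+j)}(x)\le(T_{2i}T_{2j})^{1/2}.
\end{equation}
Also, $\tau^{*k}\le\tau^{*(k+1)}$ pointwise and $T_k\ge1$, because $\tau(0)=1$.

The next lemma improves the trivial bound $T_{10}\le\chi^2T_8$ by a factor of
order $n^{-1}$. It uses only the symmetry of $\tau$.

\begin{lemma}
\label{lem-polygon}
For $\gr=\Z^n$ and $p<p_*$, with $K_0=45\cdot81$,
\begin{equation}
 T_{10}\le1+K_0n^{-1}\chi^2\,T_8 .
\end{equation}
\end{lemma}

\begin{proof}
By definition, $T_{10}$ is the sum of $\prod_{i=1}^{10}\tau(x_i)$ over
$x_1+\dots+x_{10}=0$. The term with all $x_i=0$ equals $1$. In any other term,
let $x_i$ have the largest Euclidean length. Since
$|x_i|^2=-\sum_{j\ne i}x_i\cdot x_j$, there is a $j\ne i$ with
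\begin{equation}
 |x_i\cdot x_j|\ge\tfrac19|x_i|^2\ge\tfrac19|x_i||x_j|,\qquad x_j\ne0.
\end{equation}
There are $45$ choices for the pair $\{i,j\}$. Given $x_i$ and $x_j$, the sum
over the other eight vectors is $\tau^{*8}(-x_i-x_j)$, which is at most $T_8$ by
\eqref{cs}. Therefore
\begin{equation}
 T_{10}\le1+45\cdot81\,T_8\sum_{x,y\ne0}\tau(x)\tau(y)
 \frac{(x\cdot y)^2}{|x|^2|y|^2}.
\end{equation}
Since $\tau$ is invariant under reflections and permutations of the coordinates,
the matrix $\sum_{y\ne0}\tau(y)|y|^{-2}yy^{\mathsf T}$ is a multiple of the
identity. Its trace is $\chi-1$. So the double sum equals $(\chi-1)^2/n$.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{prop-sub}.}
It suffices to show that $\nabla<\frac12$ on $[0,p_*)$. For then
$(-1/\chi)'\ge\cn/2$ by \eqref{di}, and integration from $p$ to $p_*$ gives
\eqref{sub}.

The function $\nabla$ is continuous and $\nabla(0)=0$. Suppose that it first
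takes the value $\frac12$ at $q<p_*$. Then $\cn\le2\chi'/\chi^2$ on $[0,q]$,
and so for $p\le q$,
\begin{equation}
\label{ints}
 \cn p\le2,\qquad
 \int_0^p\cn\chi(s)\,ds\le2\log\chi(p),\qquad
 \int_0^p\cn\chi(s)^{1/2}\,ds\le4.
\end{equation}
We will deduce that $\nabla(q)=O(n^{-1/3})$ with an absolute constant. For large
$n$, this is a contradiction.

\smallskip\noindent\emph{The case of $\Z^n$.}
By \eqref{di}, $T_k'\le k\cn\max_x\tau^{*(k+1)}(x)$. With \eqref{cs},
Lemma~\ref{lem-polygon} and $T_8\ge1$, this gives
\begin{equation}
 T_8'\le8\cn(T_8T_{10})^{1/2}\le8\cn\big(1+(K_0/n)^{1/2}\chi\big)T_8,
 \qquad\quad T_6'\le6\cn T_8 .
\end{equation}
At $p=0$ we have $T_6=T_8=1$. Integrating the first inequality and using
\eqref{ints}, we find on $[0,q]$ that
\begin{equation}
 T_8\le e^{16}\chi^{16(K_0/n)^{1/2}}\le e^{16}\chi^{1/2},
\end{equation}
provided $n\ge2^{10}K_0$. The second inequality and \eqref{ints} then give
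$T_6(q)\le1+24e^{16}$. Finally, $\tau^{*3}$ takes the value $\nabla$ at each of
the $\cn$ neighbours of $0$, so $\cn\nabla^2\le T_6$. Hence
$\nabla(q)=O(n^{-1/2})$.

\smallskip\noindent\emph{The case of $\qn$.}
Take $p=q$, and let $\delta$ be the indicator of $\{0\}$. Summing over the first
step of a path gives $\tau\le\delta+\cn pD*\tau\le\delta+2D*\tau$. Applying this
three times to $g=\tau^{*3}$, we obtain
\begin{equation}
 g\le\delta+2D*(\tau+\tau^{*2}+\tau^{*3})\le\delta+6D*g.
\end{equation}
Let $m=\lceil n^{2/3}\rceil$, so that $\sum_xg(x)=\chi^3\le e^{3m}$. We iterate
the last inequality $2m$ times, evaluate at $e_1$, and use \eqref{rw}:
\begin{align}
 \nabla(q)&\le\sum_{k=1}^{2m-1}6^kD^{*k}(e_1)+36^me^{3m}\max_xD^{*2m}(x)
 \nonumber\\
 &\le\frac6n+7\sum_{i=1}^{m-1}\Big(\frac{36m}{n}\Big)^i
 +\Big(\frac{36e^3m}{n}\Big)^m=O(n^{-1/3}).
\end{align}
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop-super}}
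\label{sec-super}

Let $\gr=\qn$ and $n^{-M}\le\epsilon\le1$, with $n$ large depending on $M$. We
write
\begin{equation}
 V=2^n,\qquad\Lambda=\chi(p_*)=\exp(n^{2/3}),\qquad N=\Lambda^{1/2},\qquad
 p_1=p_*+\epsilon/n.
\end{equation}
We first show that many vertices lie in large clusters at $p_1$, and then join
these clusters by sprinkling.

\begin{lemma}
\label{lem-theta}
$\Pb_{p_1}(|C(0)|\ge N)\ge\epsilon/5$.
\end{lemma}

\begin{proof}
Colour the vertices green independently with probability $h=4/\Lambda$. Let
$\Scal$ be the set of vertices whose cluster has no green vertex, and let
$\mu(p)=\Pb_p(0\notin\Scal)$. For $S\ni0$, let $\tau_p^S(u)$ be the probability
that an occupied path inside $S$ joins $0$ to $u$, and put
\begin{equation}
 \chi_p(S)=\sum_{u\in S}\tau^S_p(u),\qquad
 \varphi_p(S)=\sum_{(u,v):\,u\in S,\ v\notin S}\tau^S_p(u),
\end{equation}
where the second sum is over directed bonds.

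The event $\{\Scal=S\}$ does not depend on the bonds inside $S$, and on this
event $C(0)\subset S$. Moreover, a bond from $C(0)$ to the complement of $S$ is
then pivotal for $\{0\notin\Scal\}$. Using Russo's formula for the first
inequality below, and $k(1-h)^k\le1/h$ for the second, we get
\begin{align}
\label{g1}
 \sum_{S\ni0}\Pb_p(\Scal=S)\varphi_p(S)&\le\mu'(p),\\
\label{g2}
 \sum_{S\ni0}\Pb_p(\Scal=S)\chi_p(S)
 &=\Eb_p\big[|C(0)|(1-h)^{|C(0)|}\big]\le\Lambda/4.
\end{align}

On the other hand, a path from $0$ either stays in $S$ or leaves it along a
first bond. By the BK inequality at $p_*$, and then monotonicity, for
$p\ge p_*$ we have
\begin{equation}
 \Lambda\le\chi_{p_*}(S)+p_*\varphi_{p_*}(S)\Lambda
 \le\chi_p(S)+\tfrac2n\varphi_p(S)\Lambda.
\end{equation}
Multiply by $\Pb_p(\Scal=S)/\Lambda$ and sum over $S\ni0$. By
\eqref{g1}--\eqref{g2}, this gives $1-\mu\le\frac14+\frac2n\mu'$. So
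$\mu'\ge n/4$ as long as $\mu\le\frac14$, and hence $\mu(p_1)\ge\epsilon/4$.
The lemma follows, since $\mu(p_1)\le\Pb_{p_1}(|C(0)|\ge N)+hN$ and
$hN=4\Lambda^{-1/2}\le\epsilon/20$.
\end{proof}

We also need the bounded differences inequality \cite{McDi89}. It says that if
$f:\qn\to\mathbb R$ changes by at most $1$ along each bond and has mean
$\bar f$, then for $s\ge0$ each of the sets $\{f\ge\bar f+s\}$ and
$\{f\le\bar f-s\}$ has at most $Ve^{-2s^2/n}$ elements. Taking $f$ to be the
graph distance to $A$, we see that non-empty sets $A,B$ at distance at least $r$
obey
\begin{equation}
\label{iso}
 |A||B|\le V^2e^{-2[\bar f^2+(r-\bar f)_+^2]/n}\le V^2e^{-r^2/n}.
\end{equation}

\medskip\noindent\emph{Proof of Proposition~\ref{prop-super}.}
Let $W$ be the union of the clusters of size at least $N$ in percolation at
$p_1$. By Lemma~\ref{lem-theta}, $\Eb|W|\ge\epsilon V/5$. Now sprinkle each bond
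independently with probability $\epsilon/n$. The union of the two
configurations is percolation with density at most $p_*+2\epsilon/n$.

Fix a first configuration with $|W|\ge\epsilon V/10$. We claim that, with
probability at least $\frac12$, some cluster of the union has size at least
$|W|/3$. If there is no such cluster, then $W$ can be split into two sets $A$
and $B$, each a union of $p_1$-clusters and each of size at least
$|W|/3\ge\epsilon V/30$, which are not joined by any sprinkled path. There are
at most $2^{V/N}$ possible splittings.

Fix one of them, and let $r=\lceil n^{3/5}\rceil$. By \eqref{iso}, at most
$30\epsilon^{-1}V\exp(-n^{1/5})\le\epsilon V/60$ vertices of $B$ are at distance
more than $r$ from $A$. From the remaining vertices of $B$, we can greedily
choose at least $\epsilon V/[60(n+1)^{2r}]$ whose mutual distances exceed $2r$.
Shortest paths from these vertices to $A$ are disjoint, and each is entirely
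sprinkled with probability at least $(\epsilon/n)^r$. The probability that the
splitting separates the sprinkled configuration is thus at most the probability
that none of these paths is sprinkled. Summing over splittings, the probability
that the claimed cluster does not exist is at most
\begin{equation}
 2^{V/N}\exp\Big(-\frac{\epsilon V(\epsilon/n)^r}{60(n+1)^{2r}}\Big)
 \le\exp\Big(Ve^{-n^{2/3}/2}-Ve^{-O(n^{3/5}\log n)}\Big).
\end{equation}
This tends to $0$, which proves the claim.

Since $V\chi(p)$ is the expected sum of the squared cluster sizes, we conclude
that
\begin{equation}
 V\chi(p_*+2\epsilon/n)
 \ge\frac1{18}\,\Eb\big[|W|^2;\,|W|\ge\epsilon V/10\big]
 \ge\frac1{18}\Big(\frac1{25}-\frac1{100}\Big)\epsilon^2V^2
 =\frac{\epsilon^2V^2}{600}.
\end{equation}
This proves \eqref{super}, and completes the proof of Theorem~\ref{thm-mr}.
\qed

\end{document}
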